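\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\LL}{L^2(\bR)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\arccot}{arccot}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Complete and minimal Gabor systems of small density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a complete and minimal system of time-frequency shifts of a Gaussian whose density in phase space is an explicit constant $d_0<0.285$. The smallest upper density known before was $1/\pi=0.318\ldots$. We show that $d_0$ is optimal among sets that are asymptotically distributed along logarithmic spirals, a class that contains the earlier examples of small density. With no regularity assumption, we show that the upper density of a complete and minimal system exceeds $1/(2\pi)$, the threshold for completeness alone, by an absolute constant.
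\end{abstract}

\maketitle

\section{Introduction}

Let $g(t)=\exp(-\pi t^2)$. We identify phase space with $\C$ and associate with a discrete set $\Lambda$ the Gabor system
\[
\cG_\Lambda=\{e^{2\pi i yt}g(t-x):\ x+iy\in\Lambda\}.
\]
The upper density of $\Lambda$ is
\[
D^+(\Lambda)=\limsup_{r\to\infty}\frac{\#\{\lambda\in\Lambda:\ |\lambda|<r\}}{\pi r^2},
\]
and we call this number the density of $\Lambda$ when the limit exists.

A separated set generates a frame for $\LL$ exactly when its lower Beurling--Landau density exceeds $1$ \cite{Ly,Se,SW}. Complete and minimal systems can be much sparser. Ascensi, Lyubarskii, and Seip \cite{ALS} found one of density $2/\pi$, and proved that the density lies in $[2/\pi,1]$ whenever $\Lambda$ is regularly distributed in the sense of Levin and Pfluger. Belov, Borichev, and Kuznetsov \cite{BBK} dropped the regularity assumption. They constructed a complete and minimal system with $D^+(\Lambda)=1/\pi$, proved that $1/(3\pi)\le D^+(\Lambda)\le e$ in general, and asked for the precise lower bound. The natural candidate is $1/\pi$, which is also the extremal density in a related problem on regular sets solved by Kononova \cite{Ko}. Our first theorem shows that this is not the answer.

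For $k\ge0$ and $W\ge0$, we set
\begin{equation}\label{mdef}
m_k(W)=|X|\,e^{k(\pi/2-\arg X)},\qquad X=(1+ik)\bigl(1-e^{-(k+i)W}\bigr),
\end{equation}
with the principal value of the argument and with $m_k(W)=0$ if $X=0$. We then define
\begin{equation}\label{ddef}
d_0=\frac1{4\pi}\min_{0\le k\le1}\Bigl\{m_k(\pi)+m_k\Bigl(\frac{4\pi}{1+k^2}-\pi\Bigr)\Bigr\}.
\end{equation}
The choice $k=0$ gives $1/\pi$, but we will see that $d_0<0.285$. Numerically, $d_0\approx0.2845$, and the minimum occurs near $k=0.17$.

\begin{thm}\label{theorem1}
For every $d$ with $d_0\le d\le1$, there is a set $\Lambda$ of density $d$ such that $\cG_\Lambda$ is a complete and minimal system in $\LL$.
\end{thm}

Note that these sets have a density, whereas in the example of \cite{BBK} the corresponding lower limit is $0$. For $d=d_0$, almost all the points lie near two curves that are asymptotically logarithmic spirals, and $k$ is their pitch.

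Our second theorem shows that the range in Theorem~\ref{theorem1} is exact under a weak regularity assumption. We say that $\Lambda$ is \emph{spirally regular} if $D^+(\Lambda)<\infty$ and if, for every weak limit point $\mu$ of the measures $R^{-2}\sum_{\lambda\in\Lambda}\delta_{\lambda/R}$ as $R\to\infty$, there is a real number $k$ such that
\begin{equation}\label{spiral}
\mu\bigl(e^{(1+ik)s}B\bigr)=e^{2s}\mu(B)
\end{equation}
for all real $s$ and all Borel sets $B$. There may be many limit points, and $k$ may depend on $\mu$. Regularly distributed sets, and more generally sets with angular density, are spirally regular with $k=0$. So is the set of upper density $1/\pi$ in \cite{BBK}. The sets that we construct for Theorem~\ref{theorem1} are spirally regular as well.

\begin{thm}\label{theorem2}
Let $\Lambda$ be spirally regular. If $\cG_\Lambda$ is a complete and minimal system in $\LL$, then $d_0\le D^+(\Lambda)\le1$.
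\end{thm}

The proof gives the lower bound $1/\pi$ when \eqref{spiral} always holds with $k=0$. This explains the constant found in \cite{BBK}.

For arbitrary sets, completeness alone implies $D^+(\Lambda)\ge1/(2\pi)$. This follows from a theorem of Khabibullin \cite{Kh}, or directly by estimating the product $\prod(1-z^4/\lambda^4)$. The constant is sharp, since Carlson's theorem shows that $\{\sqrt{an}:\ n\ge1\}$ generates a complete system for every $0<a<2$. Minimality raises the threshold.

\begin{thm}\label{theorem3}
There is an absolute constant $\delta>0$ such that $D^+(\Lambda)\ge 1/(2\pi)+\delta$ whenever $\cG_\Lambda$ is a complete and minimal system in $\LL$.
\end{thm}

Thus the infimum asked for in \cite{BBK} lies in the interval $(1/(2\pi),d_0]$. We have not determined it without the assumption of spiral regularity, and our proof gives no numerical value of $\delta$.

Several ingredients come from earlier work. The scheme of Section~4, in which a slowly varying subharmonic function touches $\pi|z|^2/2$ along two curves and is then approximated by Yulmukhametov's theorem, is that of \cite{BBK}. The gain comes from a pitch that does not tend to zero. Growth along spirals was studied by Balashov \cite{Ba}, and limit sets are due to Azarin \cite{Az}. The three-point condition in Section~5, and the bound $1/\pi$ that it yields, are due to Kononova \cite{Ko} in the case $k=0$.

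In Section~2 we pass to the Fock space, and in Section~3 we solve an extremal problem in one variable. The last three sections contain the proofs of the three theorems.

\section{Transition to the Fock space}

The Fock space $\cF$ consists of the entire functions $F$ with
\[
\|F\|^2=\int_\C|F(z)|^2e^{-\pi|z|^2}\,dx\,dy<\infty .
\]
Its elements satisfy $|F(z)|\le\|F\|e^{\pi|z|^2/2}$, and they stay in $\cF$ when a zero is moved. A set of uniqueness for $\cF$ has zero excess if it ceases to be a set of uniqueness when one point is removed; the choice of the point is immaterial. The Bargmann transform gives the following reformulation \cite[Lemma 1]{ALS}.

\begin{lemma}\label{fock}
The system $\cG_\Lambda$ is complete and minimal in $\LL$ if and only if $\Lambda$ is a set of uniqueness of zero excess for $\cF$.
\end{lemma}

We write $z=e^{t+i\theta}$ and regard $\C\setminus\{0\}$ as a cylinder with coordinates $(t,\theta)$. Then
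\[
\Delta(|z|^2U)=\cL U,\qquad \cL=(\partial_t+2)^2+\partial_\theta^2 .
\]
If $U$ is bounded and continuous and $\cL U\ge0$, then $|z|^2U$ extends to a subharmonic function in $\C$. We let $\mu_v=\Delta v/(2\pi)$ denote the Riesz measure of $v$, and we set $B_r=\{|z|<r\}$. If $U$ has mean $d$ over every circle $|z|=r$, then the Riesz measure of $|z|^2U$ gives mass $2dr^2$ to $B_r$. The Riesz measure of $\frac2\pi\log|F|$ is $2/\pi$ times the counting measure of the zeros of $F$, so this mass corresponds to density $d$.

Convergence of subharmonic functions will mean convergence in $L^1_{\rm loc}(\C)$, which implies weak convergence of the Riesz measures. We use two standard facts \cite[Section 3.2]{Ho2}. A sequence that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a convergent subsequence. Also, if $v_n\to v$, then
\[
\limsup_{n\to\infty}\,\max_\Gamma(v_n-\phi)\le\max_\Gamma(v-\phi)
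\]
for $\Gamma$ compact and $\phi$ continuous (Hartogs' lemma). In particular, point evaluations are upper semicontinuous.

\section{Growth along spirals}

We fix $k\ge0$, write $m=m_k$, and set
\[
K=1+k^2,\qquad P=\frac{4\pi}K,\qquad \psi=\frac{2(\theta-kt)}K .
\]
A $P$-periodic function $h$ defines a function $h(\psi)$ on the cylinder, and
\[
\cL\,h(\psi)=\frac4K(Lh)(\psi),\qquad Lh=h''-2kh'+Kh.
\]
The solution of $LE=0$ with $E(0)=1$ and $E'(0)=0$ is
\[
E(x)=e^{kx}(\cos x-k\sin x),\qquad E'(x)=-Ke^{kx}\sin x .
\]
It increases on $[-\pi,0]$, decreases on $[0,\pi]$, and is at most $1$ on $(-\infty,\pi]$.

Let $W>0$ be such that the number $X$ in \eqref{mdef} is nonzero. This is automatic unless $k=0$, in which case $m(W)=2|\sin(W/2)|$. With $p=\pi/2-\arg X$, we have
\begin{equation}\label{cross}
E(x)-E(x-W)=|X|e^{kx}\sin(p-x).
\end{equation}
Here $-\pi/2<p<\pi$. Taking $x=0$, and also $x=W$ if $W<\pi$, we find that $0<p<\min(W,\pi)$. We define
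\[
h_W(x)=\begin{cases}E(x),&0\le x\le p,\\ E(x-W),&p\le x\le W.\end{cases}
\]
Then $h_W\le1$, with value $1$ and derivative $0$ at both endpoints. By \eqref{cross} and the identity $KE=2kE'-E''$,
\begin{equation}\label{mass}
Lh_W=m(W)\delta_p,\qquad K\int_0^Wh_W\,dx=K\int_{p-W}^pE\,dx=m(W).
\end{equation}

\begin{lemma}\label{gap}
{\rm(a)} Let $h\le1$ be continuous on $\bR$, and suppose that $Lh=\nu$ is a nonnegative measure. If $h(x)=h(x+W)=1$, then $\nu((x,x+W))\ge m(W)$.

{\rm(b)} The function $m$ is subadditive, and it is concave on $[0,\pi]$. Where $m\neq0$,
\begin{equation}\label{deriv}
\frac{m'(W)}{m(W)}=\frac{K\sin W}{2(\cosh kW-\cos W)}.
\end{equation}
\end{lemma}

\begin{proof}
(a) We may assume that $x=0$ and $m(W)>0$. Since $h'$ can only jump upward, $h$ has derivative $0$ wherever $h=1$. The function $\eta(x)=E(p-x)$ solves the adjoint equation $\eta''+2k\eta'+K\eta=0$, and $\eta\le1$ on $[0,W]$. Integration by parts gives $\int_0^W\eta\,L(1-h)=0$, so that
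\[
\nu((0,W))\ge\int_0^W\eta\,d\nu=K\int_0^W\eta\,dx=m(W).
\]

(b) The case $k=0$ is clear, so let $k>0$. To get $m(a+b)\le m(a)+m(b)$, we place $h_a$ and $h_b$ end to end, extend by the constant $1$, and apply (a). Since $E(p)=E(p-W)$, differentiation of \eqref{mass} gives $m'(W)=KE(p)$. With $Y=1-e^{-(k+i)W}$, we have $E(p)=m(W)\im Y/|Y|^2$, and \eqref{deriv} follows. For $W\le\pi$, the interval $[p-W,p]$ is the part of $[-\pi,\pi]$ where $E\ge E(p)$. Hence $E(p)$ decreases as $W$ increases, which proves concavity.
\end{proof}

We now set $M(k)=m(\pi)+m(P-\pi)$ if $P\ge\pi$, and $M(k)=m(P)$ if $P<\pi$.

\begin{lemma}\label{min}
We have $\min_{k\ge0}M(k)=4\pi d_0<3.58$. Every minimizing $k$ lies in $(0,3/8)$, and for such $k$,
\begin{equation}\label{path}
m(W)+m(P-W)\le4\pi d_0,\qquad \pi\le W\le P-\pi.
\end{equation}
\end{lemma}

\begin{proof}
Set $A=\sqrt K\,e^{k\arccot k}$ and $\xi=e^{-\pi k}$. Then $m(\pi)=A(1+\xi)$ and $m(2\pi)=A(1-\xi^2)$. By \eqref{deriv}, $m$ decreases on $[\pi,2\pi]$ and increases on $[2\pi,3\pi]$.

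We have $M(0)=4$. For $k=0.17$, we have $A<1.2875$ and $\xi<0.5863$. At $W=P-\pi=9.0718\ldots$, we get $Y=1.2007\ldots+0.0739\ldots i$ and $m(W)/A=|Y|e^{-k\arg Y}<1.191$. Thus
\[
M(0.17)<1.2875\cdot2.7773<3.58<4\pi\cdot0.285 .
\]

We claim that $M(k)>3.6$ for $k\ge3/8$. Note that $(\log A)'=\arccot k>0$. If $k\le1$, then $\pi\le P-\pi\le3\pi$, and so $M(k)\ge A(2+\xi-\xi^2)$. On $[3/8,1/2]$ we have $A>1.68$ and $\xi-\xi^2>0.16$, and on $[1/2,1]$ we have $A>1.94$. This settles the case $k\le1$. If $k\ge1$, then concavity gives $M(k)\ge Pm(\pi)/\pi\ge4A/K$. The right-hand side decreases for $k\ge1$ and exceeds $3.7$ at $k=2.6$. Finally, if $k\ge2.6$, then $P<\pi$, and $[p-P,p]$ maximizes the integral of $E$ among subintervals of $[-\pi,\pi]$ of length $P$. With $y=E(-P)$, we obtain
\[
M(k)\ge K\int_{-P}^0E\,dx=2k(1-y)+E'(-P)\ge5.2(1-y).
\]
The same integral is at least $4\pi y$, and $\max\{4\pi y,\,5.2(1-y)\}>3.6$ for all $y$. This proves the claim, and the first two assertions follow by continuity.

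Now let $0<k<3/8$, so that $7\pi/2<P<4\pi$. Set $C_1=\cosh(7\pi k/4)$ and $C_2=\cosh(5\pi k/2)$. Integrating \eqref{deriv} over $[7\pi/4,2\pi]$ and $[2\pi,5\pi/2]$, we get
\[
\frac2K\log\frac{m(5\pi/2)}{m(7\pi/4)}\ge\log\Bigl(1+\frac1{C_2-1}\Bigr)-\log\Bigl(1+\frac{1-2^{-1/2}}{C_1-1}\Bigr).
\]
This is positive, because $(C_2-1)/(C_1-1)=\sinh^2(5\pi k/4)/\sinh^2(7\pi k/8)$ increases with $k$ and is less than $3$ at $k=3/8$. Hence $m(7\pi/4)\le m(5\pi/2)\le m(P-\pi)$. In \eqref{path} we may assume by symmetry that $W\le P/2$. Then $m(W)\le m(\pi)$, and $m(P-W)\le m(P-\pi)$ since $7\pi/4\le P-W\le P-\pi$.
\end{proof}

\section{Proof of Theorem~\ref{theorem1}}

For $d=1$, the square lattice with one point removed will do (see \cite{ALS}). We therefore assume that $d_0\le d<1$, and we fix a minimizing $k$ from Lemma~\ref{min}.

For $0<W<P$, let $H_W$ be the $P$-periodic function that equals $h_W$ on $[0,W]$ and $h_{P-W}(\cdot-W)$ on $[W,P]$. By \eqref{mass}, its mean is
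\[
\overline H(W)=\frac{m(W)+m(P-W)}{4\pi}.
\]
The function $H_W(\psi)$ equals $1$ on two spirals, which cut the plane into two channels. We will let $W$ vary slowly, so that each channel in turn becomes too narrow to carry a function of order $2$.

By \eqref{path}, there is $\kappa\in(0,1)$ such that $\overline H(W)\le d_0+1/(4n)$ whenever $\pi-\kappa/n\le W\le P-\pi+\kappa/n$ and $n\ge1$. We choose a large integer $n_0$ and set
\[
s_{n_0}=1,\qquad t_n=n^2s_n,\qquad s_{n+1}=t_n+n^2\qquad(n\ge n_0).
\]
We take smooth functions $\sigma(t)$ and $W(t)$ as follows. On $[s_n,t_n]$, we let $\sigma=1/n$, and we let $W=\pi-\kappa/n$ for even $n$ and $W=P-\pi+\kappa/n$ for odd $n$. On $[t_n,s_{n+1}]$, both functions are monotone, with first and second derivatives $O(n^{-2})$. For $t\le1$ they are constant. We then define
\[
U(t,\theta)=1-a(t)+a(t)H_{W(t)}(\psi),\qquad a(t)=\frac{1-d-\sigma(t)}{1-\overline H(W(t))}.
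\]
For large $n_0$, we have $0<a\le1-1/(4n)$ on $[s_n,s_{n+1}]$. The function $U$ is bounded and Lipschitz, and its mean in $\theta$ is $d+\sigma(t)$. Moreover $U\le1$, with equality on the curves $\psi=0$ and $\psi=W(t)$.

By \eqref{cross}, $U$ is locally either a function of the form $1-a+aE(\psi-b(t))$, with $b(t)\in\{0,W(t),P\}$, or the maximum of two such functions. Applying $\cL$ to one of them gives $4(1-a)$ where $a$ and $W$ are constant, and $4(1-a)+O(n^{-2})$ on $[t_n,s_{n+1}]$. This is positive if $n_0$ is large. Hence $v=\frac\pi2|z|^2U$ is subharmonic in $\C$.

We now use Yulmukhametov's theorem \cite{Yu}, in the form also used in \cite{BBK}: for every subharmonic function $v$ of order $2$, there is an entire function $f$ such that
\begin{equation}\label{approx}
\bigl|\log|f(z)|-v(z)\bigr|\le C\log|z|
\end{equation}
for all large $z$ outside a union of disks, with centers $z_j$ and radii $r_j$ satisfying $\sum_{|z_j|>R}r_j=O(R^{-2})$. We may assume that the zeros $a_j$ of $f$ are simple. Indeed, we can add disks of radii $\rho_j=2^{-j}(1+|a_j|)^{-2}$ about the points $a_j$ and move each $a_j$ by less than $2^{-j-1}\rho_j$; outside these disks, $\log|f|$ changes by a bounded amount.

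By \eqref{approx}, the difference between $\frac2\pi R^{-2}\log|f(Rz)|$ and $|z|^2U(t+\log R,\theta)$ tends to $0$ in measure as $R\to\infty$, and hence, by compactness, in $L^1_{\rm loc}$. Since $a'$ and $W'$ tend to $0$, every limit point of these functions has the form $|z|^2h(\psi)$, where $h$ has mean $d$. So the zero set of $f$ is spirally regular and has density $d$.

Every large $z$ is the center of a circle of radius at most $1/|z|$ that avoids the exceptional disks. On such a circle, $v$ differs from $v(z)$ by a bounded amount, since $|\nabla v|\le C|z|$. The maximum principle therefore gives $\log|f|\le\frac\pi2|z|^2+C\log|z|$ for all large $z$. After dividing out finitely many zeros, we may assume that $f\in\cF$. In the same way, if $G$ is entire and $fG\in\cF$, then
\begin{equation}\label{Gbound}
\varphi:=\log|G|-C_1t-C_G\le\frac\pi2e^{2t}(1-U),\qquad t\ge1,
\end{equation}
where $C_1$ does not depend on $G$. By increasing $C_G$, we also arrange that $\varphi\le0$ for $t=1$.

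We claim that $\varphi\le0$ for all $t\ge1$. Consider first the channel
\[
\Omega=\{t>1,\ 0<\psi<W(t)\}.
\]
By \eqref{Gbound}, the subharmonic function $\varphi$ is nonpositive on $\partial\Omega$ and at most $Ce^{2t}$ in $\Omega$. Let $n$ be even, and set $W_n=\pi-\kappa/n$ and $\omega=1+\kappa/(2\pi n)$. Since $2(t+i\theta)/(1+ik)=2t+k\psi+i\psi$, the functions
\[
e^{\pm\omega(2t+k\psi)}\cos\omega(\psi-W_n/2)
\]
are harmonic. As $\omega W_n\le\pi-\kappa/(2n)$, they lie between $cn^{-1}e^{\pm2\omega t}$ and $Ce^{\pm2\omega t}$ for $0\le\psi\le W_n$. The maximum principle in $\Omega\cap\{s_n<t<t_n\}$ gives
\[
\varphi\le Cn\bigl(e^{2s_n-2\omega(t-s_n)}+e^{2t_n-2\omega(t_n-t)}\bigr).
\]
At $t=3s_n$, the right-hand side is at most $Cn\bigl(e^{-2s_n}+e^{(6\omega-\kappa n/\pi)s_n}\bigr)$, which tends to $0$. Applying the maximum principle in $\Omega\cap\{t<3s_n\}$ and letting $n\to\infty$, we find that $\varphi\le0$ in $\Omega$. The same argument with odd $n$ applies to the channel $W(t)<\psi<P$, and the claim follows.

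Thus every entire function $G$ with $fG\in\cF$ is a polynomial of degree at most $C_1$. Let $N$ be the largest degree that occurs. Then $fG\in\cF$ for all polynomials $G$ of degree at most $N$. Adding $N+1$ new points to the zeros of $f$, we obtain a set of uniqueness of zero excess, and Lemma~\ref{fock} completes the proof.

\section{Proof of Theorem~\ref{theorem2}}

We begin with a lemma that needs no regularity and will be used again in the next section. Let $\cX_D$ be the set of subharmonic functions $v$ in $\C$ such that
\[
v(z)\le|z|^2,\qquad v(0)=0,\qquad \mu_v(B_r)\le2Dr^2\quad(r>0).
\]
This set is compact and convex, and it is invariant under the maps $v\mapsto|\lambda|^{-2}v(\lambda\,\cdot)$, $\lambda\ne0$. Its elements have nonnegative circular means, and so
\begin{equation}\label{L1}
\int_0^{2\pi}|v(re^{i\theta})|\,d\theta\le4\pi r^2,\qquad r>0.
\end{equation}
The \emph{contact set} of $v$ is $\{z\ne0:\ v(z)=|z|^2\}$. We call $v$ \emph{critical} if there is no $C^2$ function $Q$ on the cylinder, with $Q$ and $\partial_tQ$ bounded, such that $\cL Q\ge0$ everywhere and $Q\le-1$ on the contact set.

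Let $\Lambda$ be a set of uniqueness of zero excess, and fix $\lambda_0\in\Lambda$. The functions in $\cF$ that vanish on $\Lambda\setminus\{\lambda_0\}$ form a one-dimensional space, since evaluation at $\lambda_0$ is injective on it. Let $F$ be an element of norm $1$. It has no additional or multiple zeros, because such a zero could be moved to $\lambda_0$. Set
\[
u=\frac2\pi\log|F|,\qquad u_R(z)=R^{-2}u(Rz),
\]
and let $\Fr(u)$ be the set of limit points of $u_R$ as $R\to\infty$. We have $u\le|z|^2$, and the circular means of $u$ increase with the radius. Hence $D=D^+(\Lambda)$ is finite by Jensen's formula, and $\Fr(u)$ is a nonempty compact subset of $\cX_D$.

\begin{lemma}\label{critical}
The set $\Fr(u)$ contains a critical function.
\end{lemma}

\begin{proof}
Assume the contrary. Given $v\in\Fr(u)$, take $Q$ as in the definition and set $\widetilde Q=3Q+1$. Then $\cL\widetilde Q\ge4$, and $\widetilde Q\le-2$ on the contact set. For small $\gamma\in(0,1/2)$, the function $S=\widetilde Q/\cosh\gamma t$ still satisfies $\cL S\ge0$. We choose $T\ge1$ such that $|S|\le\frac1{10}(1+t^2)^{-1}$ for $|t|\ge T$. The compact set $\{|t|\le T,\ \widetilde Q\ge-3/2\}$ does not meet the contact set of $v$. By Hartogs' lemma, there are $\eps>0$ and a neighborhood of $v$ in which every subharmonic function $w$ satisfies $w\le(1-\eps)|z|^2$ on this compact set. So at any point where $w>(1-\eps)|z|^2$, we have
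\begin{equation}\label{Sbound}
S\le\frac1{10(1+t^2)},\qquad\text{and}\quad S\le-1\ \text{ if }\ |t|\le1.
\end{equation}

Finitely many of these neighborhoods cover $\Fr(u)$, and we let $\eps$ be the least of the corresponding numbers. For some $j_0$ and every integer $j\ge j_0$, the function $u_R$ with $R=e^j$ lies in one of them. Let $S_j$ be the associated function $S$, and set
\[
S^*(t,\theta)=\sum_{j\ge j_0}S_j(t-j,\theta).
\]
This function is bounded and continuous, and $\cL S^*\ge0$. If $t\ge j_0$ and $u>(1-\eps)|z|^2$, then \eqref{Sbound} gives $S^*\le-1+(1+\pi)/10<-1/2$. Hence there are $\tau,\eps'>0$ such that
\[
u+\tau|z|^2S^*\le(1-\eps')|z|^2,\qquad t\ge j_0.
\]
The function $\phi=\pi\tau|z|^2S^*$ is subharmonic and continuous in $\C$. By H\"ormander's theorem \cite[Theorem 4.4.4]{Ho1}, there is an entire function $G\not\equiv0$ with
\[
\int_\C|G|^2e^{-\phi}(1+|z|^2)^{-3}\,dx\,dy<\infty .
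\]
Since $|F|^2e^{-\pi|z|^2}\le e^{-\phi-\pi\eps'|z|^2}$ for large $z$, the function $(z-\lambda_0)FG$ belongs to $\cF$. It vanishes on $\Lambda$, which is a contradiction.
\end{proof}

Now let $\Lambda$ be spirally regular, and let $v\in\Fr(u)$. Then $\mu_v$ satisfies \eqref{spiral}, and after a reflection we may assume that $k\ge0$. The functions in $\cX_D$ with Riesz measure $\mu_v$ form a compact convex set, which is invariant under the commuting affine maps $w\mapsto e^{-2s}w(e^{(1+ik)s}\,\cdot)$. The Markov--Kakutani theorem provides a common fixed point $w$. By \eqref{L1}, the harmonic function $w-v$ equals $\re(cz^2)$ for some $c$. Thus
\begin{equation}\label{profile}
v(z)+\re(cz^2)=|z|^2h(\psi),
\end{equation}
where $h\le1$ is $P$-periodic. Here $Lh=\nu$ is a nonnegative measure, and so $h$ is continuous. If $\overline h$ denotes the mean of $h$, then $\mu_v(B_r)=2\overline hr^2$, and the mass of $\nu$ on a period is $|\nu|=4\pi\overline h$.

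Choosing $v$ along a sequence of radii that realizes the upper density, we get $D=\overline h\le1$. For the lower bound, we choose $v$ to be critical. Since $\overline h\le D$, Lemma~\ref{min} reduces our task to showing that $|\nu|\ge M(k)$.

\begin{lemma}\label{triple}
If $v$ is critical, then the set $Z=\{h=1\}$ contains points $x_1\le x_2\le x_3$ such that $x_2-x_1\le\pi$, $x_3-x_2\le\pi$, and $x_3-x_1\ge\pi$.
\end{lemma}

\begin{proof}
Assume that there are no such points. We will construct a smooth $P$-periodic function $q$ with $Lq\ge0$ and $q<0$ on $Z$. Then $h+\tau q\le1-\eps$ for some $\tau,\eps>0$, and by \eqref{profile} the function
\[
Q=\eps^{-1}\bigl(\tau q(\psi)+\re(ce^{2i\theta})\bigr)
\]
shows that $v$ is not critical.

If $Z$ is empty, we take $q=0$. Otherwise, let $x_1\in Z$ and let $x_2$ be the last point of $Z$ in $[x_1,x_1+\pi]$. By assumption, $x_2<x_1+\pi$, and the next point of $Z$ lies beyond $x_2+\pi$. Hence $Z$ is covered by a periodic family of intervals $[\alpha,\beta]$ of length less than $\pi$, separated by gaps of length greater than $\pi+3\rho$ for some small $\rho>0$.

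For one such interval, let $q_0$ be the product of $-e^{kx}\cos(x-(\alpha+\beta)/2)$ and a smooth cutoff that equals $1$ on $[\alpha-\rho,\beta+\rho]$ and vanishes outside $[\alpha-2\rho,\beta+2\rho]$. Then $q_0<0$ on $[\alpha,\beta]$, and $Lq_0$ is supported in $[\alpha-2\rho,\alpha-\rho]\cup[\beta+\rho,\beta+2\rho]$. The function $b(x)=e^{kx}\sin x\cdot\mathbf 1_{[0,\pi]}(x)$ satisfies $Lb=\delta_0+e^{k\pi}\delta_\pi$. Let $\chi$ be smooth, positive on $(\alpha-\pi-3\rho,\alpha-\pi)\cup(\beta,\beta+3\rho)$, and zero elsewhere. Then $b*\chi$ vanishes on $Z$, while $L(b*\chi)$ is nonnegative everywhere and positive on the support of $Lq_0$. So $L(q_0+Cb*\chi)\ge0$ for large $C$. We obtain $q$ by summing these functions over the intervals in one period and periodizing.
\end{proof}

We set $a=x_2-x_1$ and $b=x_3-x_2$ and apply Lemma~\ref{gap}. If $P\le\pi$, then $|\nu|\ge m(P)=M(k)$. If $P>\pi$ and $a+b\le P$, then concavity and subadditivity give
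\begin{align*}
|\nu|&\ge m(a)+m(b)+m(P-a-b)\\
&\ge m(\pi)+m(a+b-\pi)+m(P-a-b)\ge M(k).
\end{align*}
If $P>\pi$ and $a+b>P$, then both $a$ and $P-a$ are at most $\pi$, and concavity gives $|\nu|\ge m(a)+m(P-a)\ge M(k)$. This completes the proof.

\section{Proof of Theorem~\ref{theorem3}}

By Lemma~\ref{critical}, it suffices to find $D>1/(2\pi)$ such that $\cX_D$ contains no critical function. We will build $Q$ from $v$ by a rule that commutes with rotations and dilations. It will then be enough to study $Q$ at $z=1$ for $v$ in the compact set
\[
\cY_D=\{v\in\cX_D:\ v(1)=1\}.
\]

For $v\in\cX_1$, let $c_n(t)$ be the convolution of
\[
\frac1\pi\int_0^{2\pi}e^{-2t}v(e^{t+i\theta})e^{-in\theta}\,d\theta
\]
with a fixed smooth probability density of compact support on $\bR$. We set
\[
b=c_2+3\pi c_4\overline{c_2},\qquad \Sigma(v)=v(i)+v(-1)+v(-i).
\]

\begin{lemma}\label{equality}
If $v\in\cY_{1/(2\pi)}$, then $\Sigma(v)\le0$. If $\Sigma(v)=0$, then $b$ is a real constant and $b\ge1/2$.
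\end{lemma}

\begin{proof}
Write $\mu=\mu_v$ and $\Phi(z)=\log|1-z|+\re z$. We have the Hadamard representation
\begin{equation}\label{had}
v(z)=\re(cz^2)+\int_\C\Bigl(\Phi(z/\zeta)+\tfrac12\mathbf 1_{\{|\zeta|>1\}}\re(z^2/\zeta^2)\Bigr)\,d\mu(\zeta).
\end{equation}
Indeed, $v$ and the integral differ by a harmonic function. For $n\ne\pm2$, the $n$th Fourier coefficient of each of them on $|z|=r$ is $O(r^2)$, uniformly for $r>0$, so the difference is homogeneous of degree $2$. It follows that
\begin{equation}\label{four}
\sum_{j=0}^3v(i^jz)=\int_\C\log|1-z^4/\zeta^4|\,d\mu(\zeta).
\end{equation}
Since $\mu(B_r)\le r^2/\pi$, we obtain
\[
1+\Sigma(v)\le\int_\C\log(1+|\zeta|^{-4})\,d\mu(\zeta)=\int_0^\infty\frac{4\mu(B_r)}{r(1+r^4)}\,dr\le1 .
\]

Suppose that equality holds. Then $\mu$ is carried by the four rays $\zeta^4<0$, and $\mu(B_r)=r^2/\pi$. The right-hand side of \eqref{four} is then $|\re z^2|$, whence $c_4\equiv1/(3\pi)$. The contribution of a point $\zeta$ to $c_2$ in \eqref{had} is a real multiple of $\zeta^{-2}$, which is purely imaginary. Therefore $b=2\re c_2\equiv2\re c$.

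To estimate $\re c$, we note that
\[
\frac d{dr}\Phi(\pm re^{i\pi/4})=\pm\frac{r^2}{\sqrt2\,(1\mp\sqrt2r+r^2)}.
\]
Thus $\Phi(-re^{i\pi/4})\le0\le\Phi(re^{i\pi/4})$. Putting $z=1$ in \eqref{had} and integrating by parts, we arrive at an integral that also occurs in \cite{BBK}:
\[
1-\re c\le\frac2\pi\int_0^\infty\Phi(re^{i\pi/4})\frac{dr}{r^3}=\frac1{\pi\sqrt2}\int_0^\infty\frac{dr}{1-\sqrt2r+r^2}=\frac34 .\qedhere
\]
\end{proof}

We define
\[
Q_0[v](t,\theta)=-\re\bigl(b(t)e^{2i\theta}\bigr)+\int_0^\infty se^{-2s}\,|b''+4b'|(t-s)\,ds .
\]
This function is $C^2$, and
\[
\cL Q_0[v]=-\re\bigl((b''+4b')e^{2i\theta}\bigr)+|b''+4b'|\ge0.
\]
By \eqref{L1}, $b$ and each of its derivatives are bounded uniformly for $v\in\cX_1$. Hence $Q_0[v]$ and $\partial_tQ_0[v]$ are bounded, and $q_0(v)=Q_0[v](0,0)$ is a bounded continuous function of $v$.

By Lemma~\ref{equality}, $q_0(v)\le-1/2$ if $v\in\cY_{1/(2\pi)}$ and $\Sigma(v)=0$. So the upper semicontinuous function $\Sigma$ has a negative maximum on the compact set $\{v\in\cY_{1/(2\pi)}:\ q_0(v)\ge0\}$, unless this set is empty. Since $\Sigma\le0$ on $\cY_{1/(2\pi)}$, there is $\tau>0$ such that
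\[
\Sigma+\tau q_0<0\quad\text{on }\cY_{1/(2\pi)}.
\]

It remains to smooth $\Sigma$. For $0<\rho<1/2$, let $v^\rho(z)$ be the average of $v(z(1+\rho\zeta))$ with respect to a fixed smooth radial probability density supported in $|\zeta|<1$. Then $v^\rho$ is subharmonic and smooth in $\C\setminus\{0\}$, and it decreases to $v$ as $\rho\downarrow0$. Set
\[
Q[v]=|z|^{-2}\sum_{j=1}^3v^\rho(i^jz)+\tau Q_0[v].
\]
We have $\cL Q[v]\ge0$, and $Q[v]$ and $\partial_tQ[v]$ are bounded by \eqref{L1}. The value $Q[v](0,0)$ is continuous in $v$ and decreases to $\Sigma(v)+\tau q_0(v)$ as $\rho\downarrow0$. By compactness, we can fix $\rho$ and $\eps>0$ so that $Q[v](0,0)\le-2\eps$ on $\cY_{1/(2\pi)}$. The compact sets $\cY_D$ decrease to $\cY_{1/(2\pi)}$ as $D\downarrow1/(2\pi)$. Hence $Q[v](0,0)\le-\eps$ on $\cY_D$ for some $D$ in $(1/(2\pi),1)$.

Finally, replacing $v$ by $|\lambda|^{-2}v(\lambda\,\cdot)$ translates $Q[v]$ by $\log\lambda$ on the cylinder, because $b$ transforms in the same way as $c_2$. For every $v\in\cX_D$, we therefore have $Q[v]\le-\eps$ on the whole contact set of $v$. No function in $\cX_D$ is critical, and the theorem holds with $\delta=D-1/(2\pi)$.

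\end{document}
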